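\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\supp}{\mathrm{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{A short proof of the dynamical formula for spectral invariants of autonomous Hamiltonians on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Humili\`ere, Le Roux and Seyfaddini proved that the spectral invariant of an autonomous Hamiltonian, on the plane or on a closed aspherical surface, equals a minimax $\cN$ of the action over unlinked sets of fixed points. We give a short proof, which treats all these surfaces and all smooth functions at once. It uses no max formula, no induction on saddles and no approximation by Morse functions.

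The same argument proves their uniqueness theorem for formal spectral invariants, with the max formula replaced by a sign condition, and expresses $\cN$ in terms of areas of disks.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(\Sigma,\omega)$ is the standard plane or a closed connected surface of positive genus. The spaces $C^\infty([0,1]\times\Sigma)$ and $C^\infty(\Sigma)$ consist of compactly supported Hamiltonians. A Hamiltonian $H$ generates an isotopy $\phi^t_H$ through $\omega(X_H,\cdot)=-dH$. A fixed point $x$ of $\phi_H^1$ is \emph{contractible} if its trajectory extends to a map $u$ from the disk to $\Sigma$. Its action is then
$$\cA_H(x)=\int_0^1H(t,\phi^t_H(x))\,dt-\int u^*\omega .$$
These actions form the \emph{spectrum} $\spec(H)$, a compact nowhere dense subset of $\R$ \cite{HZ,schwarz}. Viterbo \cite{viterbo} on the plane, and Schwarz \cite{schwarz} on closed surfaces, single out an element $c(H)$ of the spectrum: the spectral invariant of the fundamental class. In \cite{HLS}, Humili\`ere, Le Roux and Seyfaddini showed how to read this number from the dynamics when $H$ is autonomous. Our purpose is to give a simpler proof of their theorem.

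\subsection{The invariant $\cN$}

The following definitions are those of \cite{HLS}. A set $X$ of contractible fixed points is \emph{unlinked} if the path $(\phi_H^t)_{t\in[0,1]}$ is homotopic, with fixed endpoints and among compactly supported diffeomorphisms, to an isotopy that fixes $X$ pointwise. The \emph{rotation number} $\rho(x)\in\R$ of a contractible fixed point is that of the linearized isotopy acting on tangent directions, in a trivialization of $u^*T\Sigma$. An unlinked set is \emph{negative} if $\rho\leq0$ on it. A \emph{mnus} is a negative unlinked set contained in no larger one. Set
$$\cN(H)=\inf_{X\text{ mnus}}\ \sup_{x\in X}\cA_H(x).$$

\begin{theo}[{\cite[Theorem 1]{HLS}}]\label{theo:main}
The spectral invariants of Viterbo and Schwarz satisfy $c(H)=\cN(H)$ for all $H\in C^\infty(\Sigma)$.
\end{theo}

\subsection{Formal spectral invariants without the max formula}

By a \emph{disk} we mean a smoothly embedded closed disk $D\subset\Sigma$. Its area is written $|D|$.

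\begin{defi}\label{def:selector}
A \emph{selector} is a map $c:C^\infty([0,1]\times\Sigma)\to\R$ with the following properties.
\begin{enumerate}
\item (Spectrality) $c(H)\in\spec(H)$ for every $H$.
\item (Continuity) $c$ is $C^\infty$--continuous.
\item (Non-triviality) $c(F)>0$ for some $F$ supported in a disk.
\end{enumerate}
\end{defi}

The invariants of Viterbo and Schwarz are selectors. Indeed, by \cite{viterbo,schwarz} they satisfy spectrality, the estimate
\begin{equation}\label{eq:classical}
c(F)-c(G)\leq\int_0^1\max_\Sigma(F_t-G_t)\,dt,
\end{equation}
and the inequality $c(F)+c(\bar F)>0$ whenever $\phi_F^1\neq\mathrm{Id}$, where $\bar F(t,x)=-F(t,\phi^t_F(x))$. If $F$ is supported in a disk then so is $\bar F$, which gives non-triviality. This is all we take from Floer theory or generating functions.

The \emph{formal spectral invariants} of \cite{HLS} are selectors too. By definition they are spectral and continuous, take a non-zero value on some $F$ supported in a disk, and obey the \emph{max formula}: $c(\sum H_i)=\max_i c(H_i)$ when the $H_i$ are supported in disjoint disks. Applying it to $F$ and $0$ shows that the non-zero value $c(F)$ is positive.

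The next statement therefore contains both Theorem~\ref{theo:main} and its axiomatic version \cite[Theorem 4]{HLS}.

\begin{theo}\label{theo:selector}
Every selector satisfies $c(H)=\cN(H)$ for all $H\in C^\infty(\Sigma)$. The common value is the infimum of the numbers $\lambda$ for which there are pairwise disjoint disks $D_1,\dots,D_n$, $n\geq0$, such that
\begin{equation}\label{eq:cover}
H\leq\lambda\ \text{ outside } \textstyle\bigcup_i D_i,\qquad H+|D_i|<\lambda\ \text{ on }\partial D_i .
\end{equation}
\end{theo}

For instance, if $H(z)=f(\pi|z|^2)$ on the plane with $f$ non-increasing, the value is $\min_{s\geq0}(f(s)+s)$.

\subsection{An overview of the proof}

The proof in \cite{HLS} has four parts. The max formula is established, once with generating functions and once with Floer trajectories. Then $c$ and $\cN$ are shown to obey the same recursion on the saddles of a Morse function on the plane. Closed surfaces are reduced to the plane by cutting along essential saddles. Finally, a special perturbation handles degenerate functions.

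Instead of computing the two invariants, we compare both with a fixed number $\lambda\notin\spec(H)$. Consider the clockwise closed orbits of period at most one for which the value of $H$ plus the enclosed area is at most $\lambda$. The outermost ones bound finitely many disjoint disks. There are two cases.
\begin{itemize}
\item \emph{$H\leq\lambda$ outside these disks.} The disks then exhibit a mnus with actions at most $\lambda$. Shrinking them and displacing them all at once gives $c(H)\leq\lambda$.
\item \emph{$H>\lambda$ somewhere outside these disks.} A local maximum then forces $\cN(H)\geq\lambda$. Pushing $H$ down in the disks and truncating it just above $\lambda$ gives a function $G\leq H$ such that $c(sG)/s$ cannot cross $\lambda$ for $0<s\leq1$. Hence $c(H)\geq\lambda$.
\end{itemize}
So no such $\lambda$ lies strictly between $c(H)$ and $\cN(H)$, and the two are equal.

Several ingredients come from earlier work. The well $W$ in the upper bound is a spectral killer in the sense of Seyfaddini \cite{sey}; Tanny \cite{tanny} derived max inequalities from such functions. Shrinking supports before displacing them is a device of Polterovich \cite{polterovich}, also used in \cite{HLS}, and the invariance of the spectrum under displacement is the classical proof of the energy-capacity inequality \cite{viterbo,HZ,schwarz}. What lets us dispense with the max formula, and with the triangle inequality, is that the displacing Hamiltonian fits inside the well. Following $c(sG)$ from small $s$ is the usual way to treat Hamiltonians without fast orbits, compare \cite{FGS,usher}; here fast orbits are allowed. Lemmas~\ref{lem:unlinked} and~\ref{lem:monotone} have counterparts in \cite{HLS}, and the first half of the proof of Lemma~\ref{lem:small} follows that paper. We prove all three, and use no result of \cite{HLS}. Axioms like those of Definition~\ref{def:selector} also appear in \cite{AHS}.

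Among later works, Ganor and Tanny \cite{GT} gave another Floer-theoretic proof of the max formula. Connery-Grigg \cite{CG} found a dynamical formula, valid for all non-degenerate Hamiltonians, for a variant of $c$; he deduces from \cite{HLS} that the variant agrees with $c$ in the autonomous case. We do not address the equality $c=\cN$ for time-dependent Hamiltonians.

\subsection*{Organization of the paper}
Section~\ref{sec:dyn} describes the closed orbits and unlinked sets of an autonomous flow. Section~\ref{sec:sel} collects the basic properties of selectors. Theorem~\ref{theo:selector} is proved in Section~\ref{sec:proof}. The appendix derives monotonicity from the axioms; it is not needed for Theorem~\ref{theo:main}.

\section{Preliminaries: autonomous flows}\label{sec:dyn}

In this section $H$ is a smooth function on $\Sigma$, constant outside a compact set, and $\phi^t=\phi^t_H$.

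\subsection{Cycles}

A \emph{cycle} is a non-constant contractible periodic orbit $\gamma$, of any minimal period $T(\gamma)$. As $\Sigma$ is not the sphere, $\gamma$ bounds a unique disk $D(\gamma)$, and any two such disks are nested or disjoint. For $x\in\gamma$ we also write $D(x)=D(\gamma)$. The cycle is \emph{negative} if it runs clockwise around its disk, that is, if $H$ increases as one enters the disk. Otherwise it is \emph{positive}.

A cycle is a regular component of a level set. It therefore has an annular neighborhood foliated by cycles $\gamma_h\subset H^{-1}(h)$ of the same sign, whose periods and enclosed areas are smooth in $h$. In the coordinates given by $h$ and the time of the flow, the area element is $dh\,dt$. So for negative cycles
\begin{equation}\label{eq:area}
\frac{d}{dh}\big(h+|D(\gamma_h)|\big)=1-T(\gamma_h).
\end{equation}

Define the \emph{mean action} of a critical point $p$ and of a cycle $\gamma$ by
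$$a_H(p)=H(p),\qquad a_H(\gamma)=H(\gamma)\pm\frac{|D(\gamma)|}{T(\gamma)},$$
with the sign $+$ for negative cycles and $-$ for positive ones. For $s>0$, the contractible fixed points of $\phi^1_{sH}$ are the critical points of $H$ and the points of those cycles for which $s/T(\gamma)$ is an integer. In both cases
\begin{equation}\label{eq:action}
\cA_{sH}=s\,a_H .
\end{equation}

We need two facts about rotation numbers. First, a fixed point of $\phi^1$ on a cycle $\gamma$ has $\rho\leq0$ exactly when $\gamma$ is negative. Indeed, the linearized flow preserves the vector field $X_H$, which makes one full turn per period, in the direction in which $\gamma$ runs. Second, $\rho(p)\leq0$ at every local maximum $p$, degenerate or not. Indeed, the linearization $A$ of $X_H$ at $p$ satisfies $\omega(v,Av)=d^2H_p(v,v)\leq0$.

\begin{lemma}\label{lem:compact}
Let $x_n$ be points on cycles of period at most $1$. Then a subsequence converges to a point $x$ that lies on a cycle or is a non-degenerate local extremum of $H$. Consequently, a family of cycles of period at most $1$ with pairwise disjoint disks is finite.
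\end{lemma}

\begin{proof}
Choose a multiple $\tau_n\in[\frac12,1]$ of the period of $x_n$, and extract so that $x_n\to x$ and $\tau_n\to\tau$. Then $\phi^\tau(x)=x$. If $x$ is not critical, its orbit is closed. The nearby orbits are parallel to it, so it is contractible.

Suppose $x$ is critical. Then the orbits of the $x_n$ converge uniformly to $x$, and we work in a chart at $x$. We may assume that $v_n=X_H(x_n)/|X_H(x_n)|$ converges to a unit vector $v$. The velocity of a closed orbit has integral zero, so $\int_0^{\tau_n}D\phi^t(x_n)v_n\,dt=0$. In the limit,
$$\Big(\int_0^\tau e^{tA}\,dt\Big)v=0,$$
where $A$ is the linearization of $X_H$ at $x$. If the eigenvalues of $A$ were real, those of the matrix in parentheses would be positive. So they are not real, which means that $d^2H_x$ is definite.

In both cases, the disks of the cycles passing near $x$ have a common point. This gives the last assertion.
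\end{proof}

\subsection{Unlinked sets}

\begin{lemma}\label{lem:unlinked}
A set $X$ of contractible fixed points of $\phi^1$ is unlinked if and only if $X\cap D(x)=\{x\}$ for every non-critical $x\in X$.
\end{lemma}

\begin{proof}
Suppose that $x\in X$ is not critical and that $y\neq x$ lies in $X\cap D(x)$. Identify the universal cover of $\Sigma$ with $\R^2$ so that one lift of $D(x)$ is the unit disk. The trajectories of $x$ and $y$ lift to loops $\tilde x(t),\tilde y(t)$ in this disk. For $\sigma\in[0,1]$ the loop $\tilde x(t)-\sigma\tilde y(t)$ avoids $0$. Hence $\tilde x-\tilde y$ has the same winding number as $\tilde x$, which is non-zero. The winding number of $\tilde x-\tilde y$ is unchanged by a homotopy of the isotopy with fixed endpoints, and it vanishes for an isotopy fixing $x$ and $y$. So $X$ is not unlinked.

Conversely, assume the condition. The disks $D(x)$, for non-critical $x\in X$, are pairwise disjoint, hence finite in number by Lemma~\ref{lem:compact}. Enlarge them slightly to disjoint open disks $U_x$ with $X\cap U_x=\{x\}$. Identify $U_x$ smoothly with $\R^2$ so that $x=0$. Take a ball $B\supset D(x)$ centered at $0$, and a compactly supported function $\chi$ on $U_x$ equal to $1$ on $B$. For $z\in B$, let $g_{x,z}$ be the time-one map of the vector field $y\mapsto\chi(y)z$. Then $g_{x,0}=\mathrm{Id}$ and $g_{x,z}(x)=z$.

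Let $g_t$ be the composition of the maps $g_{x,\phi^t(x)}$. This is a loop based at the identity, and replacing $\phi^t(x)$ by $\sigma\phi^t(x)$, $\sigma\in[0,1]$, contracts it. The isotopy $g_t^{-1}\circ\phi^t$ is thus homotopic to $\phi^t$, and it fixes every point of $X$.
\end{proof}

\section{Preliminaries: properties of selectors}\label{sec:sel}

Let $c$ be a selector. By spectrality $c(0)=0$. We use repeatedly that a continuous function on an interval with values in a nowhere dense set is constant.

\medskip\noindent\textbf{Shift.} For $m\in\R$ we have $c(F+m)=c(F)+m$. On a closed surface this holds because $m\mapsto c(F+m)-m$ takes values in $\spec(F)$. On the plane we take it as the definition of $c(F+m)$. From now on we may thus use Hamiltonians that are constant outside a compact set.

\medskip\noindent\textbf{Monotonicity.} For the invariants of Viterbo and Schwarz the next lemma follows from \eqref{eq:classical}. For general selectors it is proved in the appendix.

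\begin{lemma}\label{lem:monotone}
If $F\leq G+m$ with $m\in\R$, then $c(F)\leq c(G)+m$.
\end{lemma}

\noindent\textbf{Contraction.} By Moser's theorem, every disk has a neighborhood with symplectic coordinates in which the disk is round and centered at $0$. We call this a \emph{round chart}. For a compactly supported Hamiltonian $F$ on $\R^2$ and $0<r\leq1$, put
$$F^r(t,z)=r^2F(t,z/r).$$
The dilation by $r$ conjugates the flow of $F$ to that of $F^r$ and multiplies actions by $r^2$. If $F$ is supported in a disk of $\Sigma$, we define $F^r$ in a round chart. Then $c(F^r)/r^2\in\spec(F)$ for all $r$, and so $c(F^r)=r^2c(F)$.

\begin{lemma}\label{lem:small}
If $G$ is autonomous and $\lambda<\max G$, then $c(sG)>s\lambda$ for all small $s>0$.
\end{lemma}

\begin{proof}
Choose $\lambda'>\lambda$ and a disk on which $G>\lambda'$. Let $\beta:\Sigma\to[0,1]$ be a bump function supported in this disk, radial in a round chart, equal to $1$ at the center, and with critical values $0$ and $1$ only. For small $\eps>0$ all cycles of $\eps\beta$ have period greater than $1$, so $\spec(\eps\beta)=\{0,\eps\}$.

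Take $F$ supported in a disk with $c(F)>0$, and a Hamiltonian isotopy $\psi_u$ carrying the center of that disk to the center of $\beta$. The spectrum of $F^r\circ\psi_u^{-1}$ does not depend on $u$, and $F^r\circ\psi_1^{-1}\leq\eps\beta$ for small $r$. Hence $c(\eps\beta)\geq c(F^r)>0$, and therefore $c(\eps\beta)=\eps$.

Now take a constant $m$ smaller than $\lambda'$ and $\min G$. Then $G\geq m+(\lambda'-m)\beta$, so for small $s$ we get $c(sG)\geq sm+s(\lambda'-m)=s\lambda'$.
\end{proof}

\section{Proof of Theorem \ref{theo:selector}}\label{sec:proof}

Fix a selector $c$ and a function $H\in C^\infty(\Sigma)$.

\subsection{Comparing $c$ and $\cN$ with a level $\lambda$}\label{sec:level}

Let $\lambda\notin\spec(H)$. In particular $\lambda$ is a regular value of $H$. Call a cycle $\gamma$ \emph{low} if
$$\gamma\text{ is negative},\qquad T(\gamma)\leq1,\qquad H(\gamma)+|D(\gamma)|\leq\lambda .$$
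Let $\Delta$ be the union of the disks bounded by low cycles.

\begin{lemma}\label{lem:disks}
The set $\Delta$ is a disjoint union of finitely many disks $D_i=D(\gamma_i)$, where each $\gamma_i$ is a negative cycle with $T(\gamma_i)=1$ and $a_H(\gamma_i)=H(\gamma_i)+|D_i|<\lambda$.
\end{lemma}

\begin{proof}
Let $\gamma$ be low. Among the low cycles whose disk contains $D(\gamma)$, take a sequence whose enclosed areas tend to the supremum. These cycles cannot shrink to an extremum, so by Lemma~\ref{lem:compact} a subsequence converges to a cycle $\gamma'$. By continuity in the annular neighborhood of $\gamma'$, this cycle is low, its disk contains $D(\gamma)$, and it realizes the supremum. Thus every disk bounded by a low cycle lies in a maximal one. The maximal disks $D(\gamma_i)$ are pairwise disjoint, hence finite in number.

If $T(\gamma_i)<1$, then by \eqref{eq:area} the cycles just outside $\gamma_i$, where $h$ is smaller, are also low. This contradicts maximality. So $T(\gamma_i)=1$, and $H(\gamma_i)+|D_i|$ belongs to $\spec(H)$. It is therefore different from $\lambda$.
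\end{proof}

Exactly one of the following holds:
\begin{itemize}
\item[(A)] $H\leq\lambda$ on $\Sigma\setminus\Delta$;
\item[(B)] $H>\lambda$ at some point of $\Sigma\setminus\Delta$.
\end{itemize}
In case (A) the disks $D_i$ satisfy \eqref{eq:cover}.

\begin{prop}\label{prop:N}
In case {\rm(A)}, $\cN(H)\leq\lambda$. In case {\rm(B)}, $\cN(H)\geq\lambda$.
\end{prop}

\begin{prop}\label{prop:upper}
If a real number $\lambda$ and finitely many pairwise disjoint disks satisfy \eqref{eq:cover}, then $c(H)\leq\lambda$.
\end{prop}

\begin{prop}\label{prop:lower}
In case {\rm(B)}, $c(H)\geq\lambda$.
\end{prop}

We first deduce the theorem, and then prove the three propositions in turn.

\begin{proof}[Proof of Theorem \ref{theo:selector}]
By the propositions, no $\lambda\notin\spec(H)$ lies strictly between $c(H)$ and $\cN(H)$. Such $\lambda$ are dense, so $c(H)=\cN(H)$.

By Proposition~\ref{prop:upper}, $c(H)$ is at most the infimum in the statement. Conversely, if $\lambda>c(H)$ is not in the spectrum, then Proposition~\ref{prop:lower} puts us in case (A), and \eqref{eq:cover} holds.
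\end{proof}

\subsection{The bounds for $\cN$}

\begin{proof}[Proof of Proposition \ref{prop:N}]
\textbf{Case (A).} Let $X$ consist of one point $x_i$ on each $\gamma_i$ and of all critical points outside $\Delta$ with $\rho\leq0$. By Lemma~\ref{lem:unlinked} this is a negative unlinked set, and all its actions are at most $\lambda$. It remains to see that it is maximal.

Suppose that $X\cup\{y\}$ is negative and unlinked, with $y\notin X$. Lemma~\ref{lem:unlinked} gives $y\notin\Delta$. So $y$ is not critical, and it lies on a negative cycle. By the same lemma, $D(y)$ contains no point of $X$. It thus neither contains nor is contained in any $D_i$, and so it misses $\Delta$. Since the cycle is negative, the maximum of $H$ on $D(y)$ is attained at an interior point. That point is a local maximum outside $\Delta$, so it belongs to $X$. This is a contradiction.

\textbf{Case (B).} We have $H<\lambda$ on $\partial\Delta$. So the maximum of $H$ on the closure of $\Sigma\setminus\Delta$ is attained at a local maximum $p\notin\Delta$, with $H(p)>\lambda$. Suppose that a mnus $X$ has all its actions at most $\lambda$. A non-critical $x\in X$ lies on a negative cycle of period at most $1$, and $H(x)+|D(x)|\leq\cA_H(x)\leq\lambda$. This cycle is low, so $p\notin D(x)$. By Lemma~\ref{lem:unlinked}, $X\cup\{p\}$ is a negative unlinked set. Hence $p\in X$, which contradicts $\cA_H(p)>\lambda$.
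\end{proof}

\subsection{The upper bound for $c$}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
\textbf{Step I: a function above $H$.} Choose numbers $d_i>|D_i|$ such that $H<\lambda-d_i$ on $\partial D_i$. In round charts, enlarge the $D_i$ to disjoint concentric open disks $U_i$ such that $H<\lambda-d_i$ on $U_i\setminus D_i$. Let $W\leq0$ be a smooth function supported in $\bigcup U_i$, which equals $-d_i$ on $D_i$ and is a non-decreasing function of the radius on $U_i$. If $F_i\geq 0$ is a sufficiently large function supported in the interior of $D_i$, then
$$H\leq\lambda+W+\textstyle\sum_iF_i .$$
Put $G_r=r^2W+\sum_iF_i^r$ for $0<r\leq1$. Note that the $F_i$ are contracted, while $W$ is only multiplied by $r^2$. By Lemma~\ref{lem:monotone} it suffices to prove $c(G_1)\leq0$.

\medskip\noindent\textbf{Step II: contraction.} Outside $\bigcup D_i$ we have $G_r\leq0$, and all cycles of $G_r$ there are positive. So the fixed points there have non-positive action. Those in $D_i$ have their actions in $r^2(\spec(F_i)-d_i)$. Thus the positive values of the continuous function $r\mapsto c(G_r)/r^2$ lie in a fixed nowhere dense set. By the intermediate value theorem, it suffices to prove $c(G_r)\leq0$ for a single $r$.

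\medskip\noindent\textbf{Step III: displacement.} View $D_i$ as a round disk of radius $R$ in $\R^2$. There is a compactly supported function $K_i$ on $\R^2$ with
$$0\leq K_i\leq d_i,\qquad\phi^1_{K_i}(D_i)\cap D_i=\emptyset .$$
Indeed, since $d_i>\pi R^2$, we can choose a compactly supported $\kappa:\R\to[0,d_i]$ with $\kappa'(y)>2\sqrt{R^2-y^2}$ on $[-R,R]$. Set $K_i(x,y)=\chi(x)\kappa(y)$, where $\chi:\R\to[0,1]$ is a cutoff equal to $1$ on a long interval. The time-one map translates each horizontal chord of $D_i$ by more than its length.

Fix $r$ so small that each $K_i^r$ is supported in the interior of $D_i$, and regard it as a function on $\Sigma$. Put $f=\sum F_i^r$ and $k=\sum K_i^r$. Then $\phi_k^1$ displaces $\supp(f)$. For $\sigma\in[0,1]$, consider the time-dependent Hamiltonian
$$L_\sigma=r^2W+\sigma f+k\circ\phi_f^{-\sigma t}.$$
Since $0\leq k\leq r^2d_i$ on $D_i$, we have
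\begin{equation}\label{eq:sandwich}
G_r\leq L_1\qquad\text{and}\qquad L_0\leq0 .
\end{equation}

We claim that $\spec(L_\sigma)$ does not depend on $\sigma$. Outside $\bigcup D_i$ nothing depends on $\sigma$. On $D_i$ the function $W$ is constant, and the isotopy of $L_\sigma$ is $\phi_f^{\sigma t}\circ\phi_k^t$. As $\phi^1_k$ displaces $\supp(f)$, its fixed points are those of $\phi_k^1$, and none of them lies in $\supp(f)$. Let $x$ be one of them and put $y(t)=\phi^t_k(x)$. Orbits are critical points of the action, so the derivative of $\cA_{L_\sigma}(x)$ is the integral of $\partial_\sigma L_\sigma$ along the orbit $\phi_f^{\sigma t}(y(t))$. Using $-dk(X_f)=df(X_k)$, we get
$$\frac{d}{d\sigma}\cA_{L_\sigma}(x)=\int_0^1\big(f+t\,df(X_k)\big)(y(t))\,dt=\Big[t\,f(y(t))\Big]_0^1=f(x)=0 .$$
This proves the claim. So $c(L_\sigma)$ is constant, and \eqref{eq:sandwich} gives $c(G_r)\leq c(L_1)=c(L_0)\leq0$.
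\end{proof}

\subsection{The lower bound for $c$}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We return to the notation of Section~\ref{sec:level}. We will construct a smooth function $G\leq H$, constant outside a compact set, with $\max G>\lambda$ and such that
\begin{equation}\label{eq:avoid}
a_G\neq\lambda\ \text{ on all critical points of $G$ and all cycles of $G$ of period}\leq1 .
\end{equation}
By \eqref{eq:action}, this gives $s\lambda\notin\spec(sG)$ for $0<s\leq1$. The continuous function $c(sG)-s\lambda$ then has no zero on $(0,1]$, and it is positive for small $s$ by Lemma~\ref{lem:small}. Hence $c(H)\geq c(G)>\lambda$.

\medskip\noindent\textbf{Step I: inside $\Delta$.} Let $h_i=H(\gamma_i)$. By Lemma~\ref{lem:disks}, the boundary of $D_i$ has a collar in $D_i$ made of negative cycles $\gamma_h$, $h_i\leq h\leq h_i+\delta$, with $a_H(\gamma_h)<\lambda$. Choose a smooth function $\eta$ on $[h_i,h_i+\delta]$ with $\eta'\leq1$, equal to $h$ near $h_i$ and to the constant $\min H$ near $h_i+\delta$. Then $\eta(h)\leq h$. Set $G=\eta\circ H$ on the collar and $G=\min H$ on the rest of $D_i$.

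Each $\gamma_h$ is a cycle of $G$ or consists of critical points of $G$. Whatever the sign of $\eta'(h)$, its mean action is
$$a_G=\eta(h)+\eta'(h)\,\frac{|D(\gamma_h)|}{T(\gamma_h)}\leq a_H(\gamma_h)<\lambda ,$$
where $T$ is the period for $H$. On the rest of $D_i$ we have $a_G=\min H<\lambda$.

\medskip\noindent\textbf{Step II: outside $\Delta$.} As $\lambda$ is a regular value, the preimage under $H$ of a small closed interval around $\lambda$ is a finite union of compact annuli foliated by closed orbits. We can thus choose $\eps>0$ so that every cycle in $H^{-1}([\lambda,\lambda+\eps])$ encloses an area greater than $\eps$. Let $\theta:\R\to\R$ be smooth and non-decreasing, with $\theta(h)\leq h$ everywhere, $\theta(h)=h$ for $h\leq\lambda$, and $\theta$ constant on $[\lambda+\eps,\infty)$. Note that $\lambda<\theta(h)\leq\lambda+\eps$ for $h>\lambda$.

Set $G=\theta\circ H$ outside $\Delta$. Both definitions give $G=H$ near $\partial\Delta$, so $G$ is smooth. Clearly $G\leq H$, and $\max G>\lambda$ by (B). It remains to check \eqref{eq:avoid} outside $\Delta$.
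\begin{itemize}
\item Where $H\leq\lambda$, the functions $G$ and $H$ have the same values and the same flow. Critical points and positive cycles have $a_G<\lambda$. A negative cycle $\gamma$ of period at most $1$ is not low, since it lies outside $\Delta$. Hence $a_G(\gamma)\geq H(\gamma)+|D(\gamma)|>\lambda$.
\item Where $H>\lambda$, we have $G>\lambda$, so critical points and negative cycles of $G$ have $a_G>\lambda$. A positive cycle $\gamma$ of $G$ is a cycle of $H$ in $H^{-1}([\lambda,\lambda+\eps])$. If its period for $G$ is at most $1$, then $a_G(\gamma)\leq\lambda+\eps-|D(\gamma)|<\lambda$.\qedhere
\end{itemize}
\end{proof}

\appendix

\section{Monotonicity of selectors}

As observed in \cite{HLS}, following \cite{viterbo}, monotonicity is a consequence of spectrality and continuity. The proof below uses Sard's theorem in place of a description of generic bifurcations.

\begin{proof}[Proof of Lemma \ref{lem:monotone}]
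By the shift property, it suffices to prove $c(F)-c(G)\leq\mu$ when $F$ and $G$ are compactly supported, $\mu>0$ and $F-G<\mu$.

Let $\Omega=\Sigma$ if $\Sigma$ is closed. On the plane, let $\Omega$ be a bounded open set containing the supports of $F$ and $G$. Choose $P_1,\dots,P_l\in C^\infty(\Sigma)$ whose differentials span the cotangent space at each point of $\overline\Omega$. For $v\in\R^l$ and $s\in\R$, put
$$P_v=\textstyle\sum v_jP_j,\qquad H_s=G+s(F-G),\qquad H_s^v=P_v+H_s\circ\phi_{P_v}^{-t}.$$
The isotopy of $H^v_s$ is $\phi^t_{P_v}\circ\phi^t_{H_s}$. Fix $\eps>0$. The contractible fixed points outside $\Omega$ have their actions in $\spec(P_v)$, which lies in $[-\eps,\eps]$ for small $v$.

On a small ball around $0$, the map $v\mapsto\phi^1_{P_v}(y)$ is a submersion for every $y\in\overline\Omega$. By parametric transversality, for almost every small $v$ the set
$$\Gamma=\{(s,x)\in\R\times\Omega:\ x\text{ is a contractible fixed point for }H^v_s\}$$
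is a one-dimensional submanifold. Fix such a $v$, and consider the function $b(s,x)=\cA_{H_s^v}(x)-\mu s$ on $\Gamma$. We have $db=q\,ds$, where $q$ is the integral of $\partial_sH_s^v-\mu$ along the orbit of $x$. Thus $q<0$.

Put $g(s)=c(H_s^v)$ and $h(s)=g(s)-\mu s$. We claim that $h$ is non-increasing on every interval on which $|g|>\eps$. Otherwise, by Sard's theorem, there are $s'<s''$ in such an interval and a regular value $e$ of $b$ with $h(s')<e<h(s'')$. Let $s_*$ be the last point of $[s',s'']$ at which $h=e$, and take $s_n\downarrow s_*$. By spectrality there are points $(s_n,x_n)\in\Gamma$ with $b(s_n,x_n)=h(s_n)>e$. A subsequence of the $x_n$ converges to a contractible fixed point $x_*$ for $H^v_{s_*}$, of action $g(s_*)$. Since $|g(s_*)|>\eps$, we have $(s_*,x_*)\in\Gamma$, and $b=e$ at this point. As $e$ is regular, $s$ is a local coordinate on $\Gamma$ there, and $b$ decreases with $s$. This contradicts $b(s_n,x_n)>e$ and proves the claim.

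If $|g|>\eps$ on $[0,1]$, the claim gives $g(1)-g(0)\leq\mu$. Otherwise, apply it before the first and after the last time at which $|g|\leq\eps$; this gives $g(1)-g(0)\leq\mu+2\eps$. Letting $v\to0$ and then $\eps\to0$, we obtain $c(F)-c(G)\leq\mu$.
\end{proof}

\end{document}
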